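# Wiman's Sextic and Conics on K3 Double Planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a K3 double plane branched along a smooth sextic contains at most 8910 conics, and that only Wiman's sextic attains this number.

## Introduction

The alternating group $\mathfrak A_6$ has, up to conjugacy, a single copy in $PGL(3,\mathbf C)$, the Valentiner group. It leaves exactly one sextic invariant, namely Wiman's curve
$$B_{360}=\{10x^3y^3+9z(x^5+y^5)-45x^2y^2z^2-135xyz^4+27z^6=0\}\subset\mathbf P^2$$
(see [Bl], [Wi]). We shall characterize $B_{360}$ by an enumerative property.

We work over $\mathbf C$. Let $B$ be a smooth plane sextic, $X$ the double plane branched along $B$, and $H$ the pull back of a line. Then $X$ is a K3 surface and $H^2=2$. A *conic* on $X$ is a divisor class $c$ with $c^2=-2$ and $c\cdot H=2$. It is represented by a smooth rational curve or by a pair of lines. The irreducible conics come in pairs, lying over the smooth plane conics which are everywhere tangent to $B$.

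Following Bauer [Ba], let $N_{2n}(d)$ be the maximal number of smooth rational curves of degree $d$ on a smooth K3 surface of degree $2n$. Degtyarev proved $N_2(1)=144$ [De1], $N_6(2)=285$ [De2] and $N_4(2)=800$ [De4] by computer searches in Niemeier lattices, and announced $N_8(2)=176$ [De4]. For double planes the configurations of conics are much larger. In [De3, Table 1] he lists the value 8910 for the surface of degree two with an $\mathfrak A_6$-action, and asks whether this is $N_2(2)$. We show that it is.

**Main Theorem.** *Let $X$ be the double plane branched along a smooth sextic $B$. Then:*

1. *$X$ contains at most $8910$ conics, irreducible or not; and*
2. *equality holds if and only if $B$ is projectively equivalent to $B_{360}$, and then all the conics are irreducible.*

*In particular $N_2(2)=8910$, and a smooth plane sextic has at most $4455$ everywhere tangent smooth conics.*

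The conics correspond to the vectors of norm 4 in a definite lattice $L$ without roots, of rank at most 19. Instead of searching through configurations, we determine the determinant of $L$. Our Key Lemma says that 8910 such vectors force $\det L\le204$. We then embed $L$ into a Niemeier lattice so that its complement contains $A_2$. The roots of the Niemeier lattice leave only the determinants 180 and 196, and the glue codes give the numbers of conics, 8910 and 8526. In the first case the ternary Golay code also supplies an action of $\mathfrak A_6$, which identifies $B$.

Embeddings into Niemeier lattices with roots in the complement go back to Kondo [Ko] and Nishiyama [Nis]. Oguiso and Zhang [OZ] used them to compute a determinant and then identified a surface by invariant theory, and our last step follows the same pattern. Auel, Engel, Kedlaya and Shaikh [AEKS] applied Venkov's identity, as well as the method of Cohn and Elkies [CE], to lattices without roots. The contour argument in (2.2) is modelled on Viazovska's [Vi]; see [FGH] for related families of functions. The only computer-assisted input is Kedlaya's theorem [Ke], stated in (2.1).

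## 1. Roots in Niemeier Lattices

We collect the facts on Niemeier lattices that we need. Our references are [CS, Chapters 10, 16, 18] and [Ni].

**(1.1)** Lattices are positive definite unless otherwise stated. The *norm* of $v$ is $v^2$, and a *root* is a vector of norm 2. A lattice is *rootless* if it is even and has no roots. We write $\tau(L)$ for the number of vectors of norm 4 in $L$.

Two even lattices, of any signatures, are orthogonal complements of each other in some even unimodular lattice if and only if their discriminant forms are opposite. If $R\subset M$ is primitive, the orthogonal projection of $M$ to $R^\perp\otimes\mathbf Q$ has determinant $\det M/\det R$.

**(1.2)** Let $N$ be a Niemeier lattice, i.e. an even unimodular lattice of rank 24, and assume that it has roots. All components of its root system have the same Coxeter number $h$. There are $24h$ roots, and they satisfy Venkov's identity
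$$\sum_r(r\cdot u)^2=2h\,u^2\qquad(u\in N\otimes\mathbf R).\tag{1}$$
For $h=3,4,5$ the root lattice is $12A_2$, $8A_3$, $6A_4$ respectively.

The glue code of $N(12A_2)$ is the ternary Golay code. It has minimal weight 6, with 264 words of this weight, and any three coordinates of a word can be prescribed. The stabilizer of a Weyl chamber is $2.M_{12}$, whose central involution flips all twelve diagrams.

In the glue code of $N(8A_3)$, the non-zero words carrying vectors of norm 4 are 112 words of shape $((\pm1)^4,2,0^3)$ and 14 words of shape $(2^4,0^4)$. The group of this code is transitive on the coordinates.

**Lemma (1.3).** *If $A_j\subset N$, then $h\ge j+1$ and at most $(j+1)(2h-j-2)$ roots are not orthogonal to $A_j$. If $D_4\subset N$, then $h\ge6$ and at most $8h-24$ roots are not orthogonal to $D_4$.*

*Proof.* By (1), the norms of the projections of all roots to $A_j^*$ add up to $2hj$. The $j(j+1)$ roots of $A_j$ contribute 2 each, and every other non-zero projection contributes at least $j/(j+1)$. For $D_4$ the sum is $8h$, there are 24 roots, and $D_4^*$ has minimum 1. ∎

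**(1.4)** Let $M\subset N$ be primitive of rank 5, with $M^\perp$ rootless. Let $R\subsetneq M$ be primitive and let $\overline M$ be the projection of $M$ to $R^\perp\otimes\mathbf Q$. Let $\Phi$ be the set of roots of $N$ orthogonal to $R$. They pair integrally with $\overline M$, and none is orthogonal to $\overline M$. For $u_1,u_2\in\overline M$ put
$$\sigma(u_1,u_2)=u_1^2+u_2^2-|u_1\cdot u_2|.$$

**Lemma (1.5).**

1. *At least $|\Phi|-2hu^2$ roots of $\Phi$ are orthogonal to a given $u\in\overline M$. At least $|\Phi|-2h\sigma(u_1,u_2)$ are orthogonal to both $u_1$ and $u_2$.*
2. *Let $\overline M_1\subset\overline M$ be primitive of corank one. Let $n_1$ be the number of roots of $\Phi$ orthogonal to $\overline M_1$, and $\rho$ the Weyl vector of the root system that they form. Then*
$$\det\overline M\ge\rho^2\det\overline M_1,\qquad \rho^2\ge\max\Big\{\frac{n_1}4,\ \frac{n_1(n_1+20)}{240}\Big\}.$$

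*Proof.* The first assertion follows from identity (1), since $x^2$ and $x^2\pm xy+y^2$ are at least 1 at non-zero integral points.

Let $x$ generate the projection of $\overline M$ to $\overline M_1^\perp$, so that $x^2=\det\overline M/\det\overline M_1$. Its products with the $n_1$ roots are non-zero integers. For the chamber containing $x$, the vector $x-\rho$ is therefore dominant, whence $x^2\ge\rho^2$. If the components have ranks $l_i$ and Coxeter numbers $h_i$, then $n_1=\sum l_ih_i$ and $\rho^2=\sum l_ih_i(h_i+1)/12$. Now use $h_i\ge2$ for the first bound, and $\sum l_i\le20$ with Cauchy's inequality for the second. ∎

## 2. Lattices without Roots

This section is devoted to the following statement.

**Key Lemma.** *If $L$ is rootless of rank $19$ and $\tau(L)\ge8910$, then $\det L\le204$.*

It will be proved after Lemma (2.4). We use the following part of Kedlaya's theorem.

**Theorem (2.1) [Ke, Theorem 1.1].** *The determinant of a rootless lattice of rank $n$ is either equal to $\delta_n$ or at least $\delta_n'$, where*
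$$(\delta_n,\delta_n')=(256,512),\ (256,384),\ (192,243),\ (128,160)\quad\text{for } n=16,17,18,19.$$

Put $\mu_{16}=\mu_{17}=1$ and $\mu_{18}=\mu_{19}=5/4$. We first treat lattices whose dual has no short vectors.

**Proposition (2.2).** *Let $L$ be rootless of rank $n$ and determinant $d$, and assume that $L^*$ has minimum at least $\mu_n$. Then $\tau(L)\le\beta_n+\alpha_n/\sqrt d$, where:*

| $n$ | 16 | 17 | 18 | 19 |
|---|---|---|---|---|
| $\beta_n$ | 224 | 495.2 | 180 | 465.6 |
| $\alpha_n$ | 65536 | 80170 | 101150 | 118400 |

*Proof.* Let $\mu=5/4$ if $n=18,19$. If $n=16,17$, take $\mu$ slightly smaller than 1; we let $\mu\to1$ at the end. Put $\nu=2\mu+4-n/4$. Then $3/2<\nu\le2$, and in the limit $\nu=2,\frac74,2,\frac74$ in the four cases.

*Step 1. The auxiliary functions.* The equation $\xi(\xi+1)Y''=\nu(\nu+1)Y$ has, for $\xi>0$, the solutions
$$W=(\nu+1)\int_0^1\Big(\frac{s(1-s)}{\xi+s}\Big)^{\nu}ds>0,\qquad V=\nu(\nu+1)\,\xi\;{}_2F_1(-\nu,\nu+1;2;-\xi).$$
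We have $W(0)=1$, and $W-V\log\xi$ is holomorphic at $0$.

In the variable $x=1+2\xi$ the equation reads $(x^2-1)Y''=\nu(\nu+1)Y$. Hence at infinity $x^\nu W$ is a power series in $x^{-2}$, and
$$V=\kappa\,(x/2)^{\nu+1}(1+v_1x^{-2}+v_2x^{-4}+\cdots)+\text{const}\cdot W,$$
$$\kappa=\frac{\nu\,\Gamma(2\nu+1)}{\Gamma(\nu+1)^2},\qquad v_1=-\frac{\nu(\nu+1)}{4\nu-2},\qquad v_2=v_1\frac{(\nu-1)(\nu-2)}{12-8\nu}.$$

Let $\vartheta_2,\vartheta_3,\vartheta_4$ be Jacobi's theta constants on the upper half plane. Their real powers are taken positive on the imaginary axis. Substitute $\xi=\vartheta_2(w)^4/\vartheta_4(w)^4=16e^{\pi iw}+\cdots$. This function omits $0$ and $-1$, so $W$ and $V$ extend from the imaginary axis to holomorphic functions of $w$, and
$$W(w\pm2)=W(w)\pm2\pi iV(w).$$
Put $z=-1/w$, $q=e^{2\pi iz}$, and
$$g(z)=\vartheta_2^{4\nu-12}(\vartheta_3\vartheta_4)^{-4\mu}(z),\qquad g^*(w)=\vartheta_4^{4\nu-12}(\vartheta_2\vartheta_3)^{-4\mu}(w)=(z/i)^{2-n/2}g(z).$$
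Then $g^*(w+2)=e^{-2\pi i\mu}g^*(w)$. In terms of $z$ we have $x=(\vartheta_3^4+\vartheta_4^4)/\vartheta_2^4\sim q^{-1/2}/8$. Consequently
$$z\mapsto z+1\ \text{ multiplies } g \text{ by } e^{\pi i(\nu-3)} \text{ and } W \text{ by } e^{\pi i\nu}.\tag{2}$$

As $z\to i\infty$ we have $gW=O(|q|^{\nu-3/2})$ and $gV=2^{-16}\kappa\,\varphi+O(|q|^{\nu-3/2})$, where
$$\varphi=f_1^{\nu+1}f_2^{-2}f_3^{-\mu}\,(1+v_1x^{-2}+v_2x^{-4}+\cdots),\qquad x^{-2}=64f_2/f_1^2,$$
$$f_1=\tfrac12(\vartheta_3^4+\vartheta_4^4)=1+24q+24q^2+\cdots,\qquad f_2=\vartheta_2^8/256=q+8q^2+28q^3+\cdots,$$
$$f_3=\vartheta_3^4\vartheta_4^4=1-16q+112q^2+\cdots.$$
Multiplying out with $\mu=\mu_n$ gives
$$\varphi=q^{-2}+c\,q^{-1}-\beta_n+O(q),\qquad c=8,\ 4.4,\ 12,\ 8.4.\tag{3}$$

*Step 2. A summation formula.* Let $\theta(z)=\sum_{v\in L}e^{\pi izv^2}$ and $\Theta(w)=\sum_{y\in L^*}e^{\pi iwy^2}$. Poisson's formula says $\Theta(w)=\sqrt d\,(z/i)^{n/2}\theta(z)$. Consider the holomorphic forms
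$$\omega_\pm=g^*(w)W(w\mp2)\Theta(w)\frac{dw}i=i\sqrt d\;g\,(W\mp2\pi iV)\,\theta\,dz .$$
The function $k(w)=g^*(w)W(w)$ is positive on the imaginary axis and decays exponentially at the cusp $0$. For $T>1$,
$$\sum_{y\in L^*}4\sin^2\pi(y^2-\mu)\int_0^Tk(it)e^{-\pi ty^2}dt=\sum_\pm\Big(\int_0^{iT}\omega_\pm-\int_{\pm2}^{\pm2+iT}\omega_\pm\Big).\tag{4}$$

Apply Cauchy's theorem to $\omega_\pm$ on the ideal triangle with vertices $w=0,\pm2,\infty$, truncated by $\operatorname{Im}w\le T$ and $\operatorname{Im}z\le T'$. No truncation is needed at $\pm2$, where $\omega_\pm$ decays exponentially. As $T'\to\infty$, the right side of (4) becomes the sum of three contributions.

(a) The semicircles from $0$ to $\pm2$ are the lines $\operatorname{Re}z=\mp\frac12$. If $w=-1/z$ and $w'=-1/(z+1)$, then $-1/(w'+2)=-1/(w-2)-1$. By (2), translation by 1 therefore pulls $\omega_-$ back to $e^{\pi i(\nu-3)}e^{-\pi i\nu}\omega_+=-\omega_+$. These two integrals cancel.

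(b) The segments from $z=iT'$ to $\mp\frac12+iT'$ give $-2^{-15}\pi\kappa\sqrt d\,[\varphi\theta]_0$ in the limit. Here $[\ ]_0$ denotes the constant term in $q$.

(c) The top segments give $-\sum_\pm\int_{iT}^{\pm2+iT}\omega_\pm$. On them $g^*(w)W(w\mp2)=16^{-\mu}e^{-\pi i\mu w}(1+O(Te^{-\pi T}))$. So the terms with $y\ne0$ tend to 0 as $T\to\infty$; for $y^2=\mu$ the leading terms of the two segments cancel.

We move the term $y=0$ of (c) to the left side of (4). Put $K(w)=\int_0^wk\,dw/i$. The total contribution of $y=0$ is then
$$2K(iT)-e^{-2\pi i\mu}K(iT-2)-e^{2\pi i\mu}K(iT+2).$$
Since $\mu\notin\mathbf Z$, we can write $K(w)=J+\sum_{j\ge0}(a_j+b_jw)e^{\pi i(j-\mu)w}$, where $J$ is the finite part of $\int_0^\infty k(it)\,dt$. The displayed expression equals $4J\sin^2\pi\mu$. All other terms on the left of (4) are non-negative. Hence
$$[\varphi\theta]_0\le-\frac{2^{17}J\sin^2\pi\mu}{\pi\kappa\sqrt d}.\tag{5}$$

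*Step 3. The estimate of $J$.* For $w=it$ we have $d\xi/dt=-\pi\xi\vartheta_3^4$ and $\vartheta_3^4=(1+\xi)\vartheta_4^4$. Thus
$$\pi J=\text{f.p.}\int_0^\infty(\vartheta_3\vartheta_4)^{-n/2}(1+\xi)^{\gamma}\,\xi^{-\mu-1}W\,d\xi,\qquad\gamma=1-\frac\nu2.$$
We use $\vartheta_3\vartheta_4(w)=\vartheta_4(2w)^2\le1$ and $(1+\xi)^\gamma\ge1+\gamma\xi-\frac12\gamma(1-\gamma)\xi^2$. Both are equalities up to $O(\xi^2)$, and $\mu<2$, so they may be used under the finite part. This gives
$$\pi J\ge I(\mu)+\gamma I(\mu-1)-\tfrac12\gamma(1-\gamma)I(\mu-2),\tag{6}$$
where, by two beta integrals and analytic continuation,
$$I(\mu)=\text{f.p.}\int_0^\infty\xi^{-\mu-1}W\,d\xi=\nu(\nu+1)\frac{\Gamma(-\mu)\Gamma(1-\mu)\Gamma(\mu+\nu)}{\Gamma(\nu+2-\mu)}.$$

Write the right side of (6) as $\lambda I(\mu)$. Then $\lambda\to1$ as $\mu\to1$, and $\lambda=1$ for $n=18$. For $n=19$ we have $I(\mu-1)=\frac1{16}I(\mu)$ and $I(\mu-2)=-\frac3{896}I(\mu)$, so $\lambda<1.008$.

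As $L$ has no roots, (3) gives $[\varphi\theta]_0=\tau(L)-\beta_n$ for $\mu=\mu_n$. By (5) and the reflection formula,
$$(\tau(L)-\beta_n)\sqrt d\ \le\ 2^{17}\lambda\,\frac{(\nu+1)\Gamma(\nu+1)^2}{\Gamma(2\nu+1)}\cdot\frac{\Gamma(\mu+\nu)}{\Gamma(\mu)\Gamma(\mu+1)\Gamma(\nu+2-\mu)}.$$
The right side equals $65536$ for $n=16$. It is less than $80162$, $101149$, $118377$ for $n=17,18,19$. ∎

Short dual vectors are handled by the method of [DGS]. Let $S$ be a finite subset of a sphere in $\mathbf R^m$ centred at $0$. Let $F$ be a polynomial whose Gegenbauer coefficients of positive degree, for this sphere, are non-negative, and let $\overline F$ be its coefficient of degree 0. Then
$$\sum_{v,w\in S}F(v\cdot w)\ge|S|^2\,\overline F.\tag{7}$$
Note that in a rootless lattice two vectors of norm 4 never have product $\pm3$.

**Lemma (2.3).**

1. *A rootless lattice of rank $15$ has $\tau\le3049$.*
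2. *Let $S$ be a set of vectors of norm $4$ in a rootless lattice, lying in an affine subspace of dimension $m$ at squared distance $\eta$ from $0$. Assume that no two of them have product $-2$. Then*
$$2|S|\eta^2\le680,\ 854,\ 1116,\ 1472\quad\text{for } m=15,16,17,18,$$
*provided that $\eta\ge1$ for $m=15,16$ and $\eta\ge4/5$ for $m=17,18$.*
3. *If instead $\eta=1$ and each vector of $S$ has product $-2$ with at most one other, then $|S|\le646$ for $m=17$ and $|S|\le822$ for $m=18$.*

*Proof.* For the first assertion take $F=t^2(t^2-1)(t^2-4)$. Its coefficients at the monic Gegenbauer polynomials of degrees $6,4,2,0$ are
$$1,\qquad\tfrac{240}{23}-5,\qquad\tfrac{11520}{399}-\tfrac{480}{19}+4,\qquad\tfrac{61440}{4845}-\tfrac{3840}{255}+\tfrac{64}{15}.$$
They are positive, and the last exceeds $1.8889$. So $\tau\le2F(4)/1.8889<3050$.

For the others we may assume $\eta<4$. Take $F=(u+1)u(u-1)(u-2)$ with $u=\eta+t$, where $t$ is the product of the components in $\mathbf R^m$. With $\delta=\eta-\frac12$ and $a=4-\eta=\frac72-\delta$, the coefficients of degrees $4,3,2,1$ are
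$$1,\qquad4\delta,\qquad\frac{6a^2}{m+4}+6\delta^2-\frac52,\qquad\delta\Big(\frac{12a^2}{m+2}+4\delta^2-5\Big).$$
They are positive for $m\le18$, by Cauchy's inequality. The coefficient $\overline F_m$ of degree 0 satisfies
$$\begin{aligned}
255\,\overline F_{15}&=360\eta^4-1476\eta^3+2464\eta^2-1754\eta+496&&\ge90\,\eta^2,\\
96\,\overline F_{16}&=133\eta^4-532\eta^3+858\eta^2-592\eta+160&&\ge27\,\eta^2,\\
323\,\overline F_{17}&=440\eta^4-1720\eta^3+2682\eta^2-1794\eta+464&&\ge69.5\,\eta^2,\\
360\,\overline F_{18}&=483\eta^4-1848\eta^3+2788\eta^2-1808\eta+448&&\ge58.7\,\eta^2.
\end{aligned}$$
The inequalities are seen by expanding at $\eta=1,\ 1,\ 0.85,\ 0.8$ respectively. Since $F=120$ at $u=4$ and $F=24$ at $u=-2$, inequality (7) gives $|S|\le120/\overline F_m$ in the second assertion and $|S|\le144/\overline F_m$ in the third. ∎

**Lemma (2.4).** *Let $L$ be rootless of rank $n$, with $16\le n\le19$. Let $y$ be a shortest non-zero vector of $L^*$, and assume that $s=y^2<\mu_n$. Put $L'=L\cap y^\perp$. Then $\det L'=s\det L$, and*
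$$\tau(L)-\tau(L')\le680s^2,\ 854s^2,\ 1116s^2,\ 1472s^2\quad\text{for } n=16,17,18,19,$$
*unless $s=1$ and $2y\in L$. In this exceptional case the difference is at most $1294$ for $n=18$ and at most $1646$ for $n=19$.*

*Proof.* The determinant formula holds because $y$ is primitive in $L^*$. If $v\in L$ has norm 4, then $|v\cdot y|\le2$. If $v\cdot y=2$, then $(v-2y)^2=4s-4<s$, so $v=2y$ and we are in the exceptional case.

Let $S$ be the set of vectors of norm 4 with $v\cdot y=1$. If two of them have product $-2$, their sum has norm 4 and hence equals $2y$. Now apply (2.3) with $m=n-1$ and $\eta=1/s$. ∎

*Proof of Key Lemma.* The determinant $d$ of $L$ is even, since the rank is odd. We assume $d\ge206$ and show $\tau(L)<8910$.

Start from $L_{19}=L$. As long as $n\ge16$ and the minimum $s_n$ of $L_n^*$ is less than $\mu_n$, pass to $L_{n-1}=L_n'$ as in (2.4). Let $L_m$ be the last lattice, and put $d_n=\det L_n$. Then $d_m=d\prod_{n>m}s_n$.

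Assume first that no step is exceptional. The step from rank $n$ loses at most $C_n(s_n/\mu_n)^2$ vectors, where
$$C_{19}=2300,\qquad C_{18}=1743.75,\qquad C_{17}=854,\qquad C_{16}=680.$$
For numbers $t_n\in[0,1]$ we have $1-\prod t_n\le\sum(1-t_n)$. So for $m<19$ the total loss is at most
$$\sum_{n>m+1}C_n+C_{m+1}\,p^2,\qquad p=\min\Big\{1,\ \frac{d_m}{206\prod_{n>m}\mu_n}\Big\}.$$
By (2.1), (2.2) and the first part of (2.3), we obtain the following upper bounds.

| $m$ | $d_m$ | $\tau(L_m)$ | loss | $\tau(L)$ |
|---|---|---|---|---|
| 19 | $\ge206$ | 8715 | 0 | 8715 |
| 18 | 192 | 7479 | 1278 | 8757 |
| 18 | 243 to 247 | 6668 | 2116 | 8784 |
| 18 | $\ge248$ | 6603 | 2300 | 8903 |
| 17 | 256 | 5505 | 3403 | 8908 |
| 17 | $\ge384$ | 4586 | 4043 | 8629 |
| 16 | 256 | 4320 | 4583 | 8903 |
| 16 | $\ge512$ | 3120 | 4897 | 8017 |
| 15 | any | 3049 | 5577 | 8626 |

It remains to treat exceptional steps. The same results show that every rootless lattice of rank 16 has $\tau\le\max\{4320,\,3049+680\}=4320$. Hence every one of rank 17 has $\tau\le\max\{5505,\,4320+854\}=5505$.

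Suppose that the step from rank 19 is exceptional. Then $d_{18}=d\ge206$, so $d_{18}\ge243$. Thus $\tau(L_{18})\le\max\{6668,\,5505+1743\}=7248$, and $\tau(L)\le7248+1646=8894$.

Suppose finally that only the step from rank 18 is exceptional. Then $\tau(L_{18})\le5505+1294=6799$. We show that the first step loses at most 2025 vectors, which gives $\tau(L)\le8824$. This is clear if $s_{19}\le1$, so let $s_{19}>1$.

Let $y\in L^*$ and $y'\in L_{18}^*$ be the two chosen vectors, and put $e=2y'\in L_{18}$. The function $v\mapsto v\cdot e\bmod2$ vanishes on $L_{18}$. It does not vanish on $L$, because $y'^2=1<s_{19}$. Hence a vector $v$ of norm 4 with $v\cdot y=\pm1$ has $v\cdot e$ odd, that is, $v\cdot e=\pm1$. These vectors fall into four sets as in the second part of (2.3), with $m=17$ and $\eta=1/s_{19}+1/4>1.05$. Their number is at most $2\cdot1116/1.05^2<2025$. ∎

## 3. Proof of the main Theorem

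Let $L$ be the orthogonal complement of $H$ in the Néron–Severi lattice of $X$, with the sign of the form reversed. It is rootless because $H$ is ample. The map $c\mapsto c-H$ identifies the conics with the vectors of norm 4 in $L$.

Assume that $\tau(L)\ge8910$. Then $L$ has rank 19, since otherwise we could add orthogonal summands of large norm and contradict the Key Lemma. So $d=\det L\le204$, and $d\ge128$ by (2.1).

In Claims (3.1) to (3.5) we use only that $L$ has rank 19 and $128\le d\le204$. Let $P$ be the orthogonal complement of $L$ in $H^2(X,\mathbf Z)$. It is positive definite of rank 3 and has the same discriminant form as $L$. It contains the root $H$, whose complement in $P$ is the transcendental lattice $T$.

**Claim (3.1).** *$d\ne162$. Hence $27\nmid d$.*

*Proof.* Suppose that $d=162$. As $P\otimes\mathbf Z_3=(\mathbf ZH\oplus T)\otimes\mathbf Z_3$, the 3-part of $L^*/L$ has order 81 and is generated by two elements. It has an element of order 9, and three times this element is isotropic. We obtain even overlattices $L'\supset L$ and $P'\supset P$ of index 3, with determinant 18 and equal discriminant forms.

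There is no even binary lattice of determinant 9, so $H$ does not split off from $P'$. Its complement therefore has determinant 36 and contains a vector $t$ with $(H+t)/2\in P'$. Here $t^2\equiv6\bmod8$. Among the reduced forms $2x^2+18y^2$, $4x^2+4xy+10y^2$ and $6x^2+6y^2$, only the last takes such values. Hence $P'\simeq A_2\oplus\langle6\rangle$, the complement of $2A_2+A_1$ in $E_8$. By (1.1), $L'$ is the complement of $2A_2+A_1$ in a Niemeier lattice $N$.

By (1.3), $L'$ has at least $8h+30$ roots. The map $\chi:L'\to L'/L\simeq\mathbf Z/3$ vanishes on none of them. So $L'$ contains no $A_3$, and it has at most $3\cdot19$ roots. Therefore $h=3$, and the root lattice of $L'$ is $Q=9A_2$.

On each component of $Q$, $\chi$ takes the same value on the two simple roots. Thus $3Q^*\subset L$. Each class of order 3 in $L'^*/L'$ has a representative in $Q^*$: project to $Q^*$ a glue vector whose word has prescribed entries at the two components $2A_2$ and entry $0$ at the component containing $A_1$. So the 3-part of $L'^*/L$, of order 27, is killed by 3. This is impossible in an abelian group with two generators. ∎

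**Claim (3.2).** *$L$ is a primitive sublattice of a Niemeier lattice $N$ such that $M=L^\perp$ contains $A_2$.*

*Proof.* It suffices to embed $P$ primitively into $E_6=A_2^\perp\subset E_8$, for then we can glue $L$ to the complement $M$ of $P$ in $E_8$. Since $E_6$ is alone in its genus, it is enough to find a primitive embedding over each $\mathbf Z_p$. Recall that an even $\mathbf Z_p$-lattice of rank $j$ embeds primitively into $U^{\oplus j}$, where $U$ is the hyperbolic plane.

Over $\mathbf Z_2$ we have $E_6\simeq U^{\oplus2}\oplus A_2$. The lattice $P$ is either $\langle2\rangle\oplus T$, or the sum of a lattice of rank one with $U$ or $A_2$. All of these embed.

For odd $p$ we have $E_6\simeq\langle2\rangle\oplus A_5$, and we must embed $T$ into $A_5$. For $p\ge5$, $A_5$ is unimodular and contains $U^{\oplus2}$. For $p=3$,
$$A_5\simeq A_4\oplus\langle30\rangle\simeq U\oplus\langle1\rangle\oplus\langle1\rangle\oplus\langle30\rangle.$$
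As $27\nmid d$, either $T$ represents a unit or $T$ is a unimodular lattice scaled by 3. So $T\simeq\langle t_1\rangle\oplus\langle t_2\rangle$, where $t_1$ is a unit or $30$. We embed $\langle t_2\rangle$ into $U$ and $\langle t_1\rangle$ into the other summands. ∎

Let $R$ be the sublattice generated by the roots of $M$. It is primitive, because an even overlattice of a root lattice of rank at most 5 is again a root lattice. As $d\ge128$, $R$ has rank at most 4.

We use the notation of (1.4) and put $\Delta=\det\overline M=d/\det R$. A non-zero $u\in\overline M$ lifts to a vector $u+\omega\in M$, with $\omega$ shortest in its class in $R^*/R$. This lift is not a root, so
$$u^2+\omega^2\in\{4,6,8,\dots\}.\tag{8}$$

**Claim (3.3).** *$R\ne A_2$.*

*Proof.* Suppose that $R=A_2$. Then $\Delta\le68$ and $|\Phi|\ge18h+12$. By (8), the non-zero norms in $\overline M$ are among $\frac{10}3,4,\frac{16}3,6,\frac{22}3,\dots$. Take a Minkowski reduced basis $u_1,u_2,u_3$ with norms $a\le b\le c$, so that $abc\le2\Delta\le136$. Put $f=|u_1\cdot u_2|\le a/2$ and $\sigma=a+b-f$.

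If $\sigma\le9$, then (1.5) and $h\ge3$ give $n_1\ge66-6\sigma$ and
$$\Delta\ge\tfrac32(ab-f^2)(11-a-b+f).\tag{9}$$
The right side is log-concave in $f$, so it suffices to evaluate it at the ends of an interval. There are four cases.

If $b\le4$, then (9) gives $\Delta\ge72$.

If $(a,b)=(\frac{10}3,\frac{16}3)$, then $f\equiv\pm\frac13\bmod1$, and (9) gives $\Delta\ge212/3$.

If $(a,b)=(\frac{10}3,6)$, then $c=6$. The products $u_1\cdot u_2$, $u_1\cdot u_3$, $u_2\cdot u_3$ are integers of absolute value at most $1,1,3$. So $\Delta\ge120-6-30-6-6=72$.

If $(a,b)=(4,\frac{16}3)$, then $f$ is an integer and $c\le6$. For $f\ne0$, (9) gives $\Delta>81$. Let $f=0$. If $c=6$, then $\Delta\ge\frac{64}3(6-1-\frac43)>78$. If $c=\frac{16}3$, we may assume $u_1\cdot u_3=0$ by symmetry, and then $\Delta\ge\frac{64}3\cdot4$.

Each case contradicts $\Delta\le68$. ∎

**Claim (3.4).** *If $R$ has rank $3$, then $d=196$ and $\tau(L)=8526$.*

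*Proof.* Take a reduced basis $u_1,u_2$ of $\overline M$, with norms $a\le b$ and $u_1\cdot u_2=-f$, where $0\le f\le a/2$. Then $a^2\le4\Delta/3$. We apply (1.5) to $\overline M_1=\mathbf Zu_1$.

Consider first $R=A_2+A_1$. Then $\Delta\le34$ and $|\Phi|\ge14h+18$. By (8), $a$ is one of $\frac{17}6,\frac{10}3,\frac72,4$ plus a non-negative even integer, so $\frac{17}6\le a\le6$. If $h\ge4$, then $n_1\ge74-8a$, and $\Delta\ge a(74-8a)/4>36$.

If $h=3$, then $\Phi$ is of type $10A_2$ and $n_1\ge60-6a$. Each component contributes $(0,0)$, $(2,\frac12)$ or $(6,2)$ to $(n_1,\rho^2)$. Hence $\rho^2\ge(3n_1-20)/8$, and $\Delta\ge a(20-\frac94a)>38$. So $R\ne A_2+A_1$.

Thus $R=A_3$, $h\ge4$, $\Delta\le51$ and $|\Phi|\ge16h+20$. The possible norms are
$$3,\ \tfrac{13}4,\ 4,\ 5,\ \tfrac{21}4,\ 6,\ 7,\ \tfrac{29}4,\ 8,\ \dots$$
So $a\le8$ and $n_1\ge84-8a$. The two bounds for $\rho^2$ in (1.5) give $\Delta\ge60$ for $a\le4$, and $\Delta\ge54$ for $5\le a\le6$. Hence $a\ge7$.

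Next we show that $\sigma=a+b-f\ge14$, with equality only if $h=4$. Put $u_0=-u_1-u_2$, and $t(r)=\frac12\sum_{i=0}^2(r\cdot u_i)^2$ for $r\in\Phi$. This is the norm of a non-zero vector in the unit triangular lattice. It is at least 3 unless $r$ is orthogonal to some $u_i$. By (1), $\sum t(r)\le2h\sigma$.

If $h\ge6$, we use that at most $4\Delta/7<30$ roots of $\Phi$ are orthogonal to each $u_i$, by (1.5). So $2h\sigma\ge3(16h+20)-2\cdot87$, and $\sigma>14$.

If $h=4$ or $5$, then $\Phi$ contains $7A_3$ or $5A_4$ respectively. The roots of each component map to the differences of 4 or 5 distinct points of the triangular lattice. At most 5, respectively 7, pairs of these points are at distance 1. This gives $8\sigma\ge7\cdot16$ for $h=4$ and $10\sigma\ge5\cdot32$ for $h=5$, as required.

Put $e=a+b-14$. Then $f\le e$, $f\le4$ and $51\ge\Delta\ge49+7e-f^2$. This forces $e<\frac13$, so $(a,b)$ is $(7,7)$ or $(7,\frac{29}4)$. In the latter case the classes of the two vectors in $A_3^*/A_3$ are $2$ and $\pm1$. Then $f\equiv\frac12\bmod1$, contradicting $f\le\frac14$. Hence $a=b=7$, $f=0$, $d=196$ and $N=N(8A_3)$.

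We now count the vectors of norm 4 in $R^\perp$ killed by $\pi(v)=(v\cdot u_1,v\cdot u_2)$. Since $\sigma=14$, the four points of each component form a parallelogram. If its sides are $v,w\in\mathbf Z^2$, the component contributes $8(|v|^2+|w|^2)$ to $\sum|\pi(r)|^2=112$. So all seven parallelograms are unit squares.

Let $e_1,e_2$ be the standard basis of $\mathbf Z^2$. In each component, the shortest vectors of class $\pm1$ map to $(\pm\frac12,\pm\frac12)$. Those of class 2 map to $0,0,\pm e_1,\pm e_2$. The roots map twice onto each $\pm e_i$ and once onto each $\pm e_1\pm e_2$.

By (1.2), 42 words of the first shape and 7 of the second vanish at $R$. Each of the former contributes $2\cdot36+4\cdot24=168$ vectors, and each of the latter $64+64+16+4=148$. Each of the 21 pairs of components contributes 20 sums of two roots, and each single component contributes 2 vectors. Therefore
$$\tau(L)=42\cdot168+7\cdot148+21\cdot20+7\cdot2=8526.\qquad∎$$

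In $N(12A_2)$, let $\rho$ be the Weyl vector of the last ten components. Let $M_0=2A_2\oplus\mathbf Z\rho$, where $2A_2$ consists of the first two components. As the Golay code has no word of weight 1 or 2, $M_0$ is primitive. Its determinant is $9\cdot20=180$. Put $L_0=M_0^\perp$, which is rootless.

**Claim (3.5).** *If $R$ has rank $4$, then $L\simeq L_0$. Moreover $\tau(L_0)=8910$.*

*Proof.* Assume first that $h\ge4$. Lemmas (1.3) and (1.5), with $\overline M_1=0$, give the following lower bounds, all of which contradict $d\le204$.

| $R$ | $A_4$ | $D_4$ | $A_3+A_1$ | $2A_2$ | $A_2+2A_1$ |
|---|---|---|---|---|---|
| $\det R$ | 5 | 4 | 8 | 9 | 12 |
| roots in $\Phi$ | 100 | 120 | 74 | 72 | 64 |
| $d$ | 250 | 280 | 231 | 248 | 268 |

So $N=N(12A_2)$. If $R=A_2+2A_1$, then $\Phi$ is of type $9A_2$, and $d\ge12\cdot18=216$. Hence $R=2A_2$, and $\overline M=\mathbf Zx$ with $x^2\le68/3$.

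Each of the ten components of $x$ is a regular weight of $A_2$, which we may take to be dominant. Such a weight is the Weyl vector, of norm 2, or the Weyl vector plus a fundamental weight, of norm $14/3$, or has norm at least 8. Thus $x-\rho$ is zero or a fundamental weight of a single component. The latter would produce a non-zero code word of weight at most 3. So $x=\rho$ and $M=M_0$.

There are $264\cdot\frac6{12}\cdot\frac5{11}=60$ words of weight 6 vanishing at the first two coordinates. The three shortest vectors in a non-zero class of $A_2^*/A_2$ have products $-1,0,1$ with $\rho$. So each word contributes the constant term of $(t^{-1}+1+t)^6$, which is 141. The roots of a component have products $\pm1,\pm1,\pm2$ with $\rho$, so each pair of components contributes 10. Since $A_2$ has no vectors of norm 4,
$$\tau(L_0)=60\cdot141+45\cdot10=8910.\qquad∎$$

This proves the first assertion of the main Theorem, and shows that equality forces $L\simeq L_0$. The next two Claims give the second assertion.

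**Claim (3.6).** *If $L\simeq L_0$, then $B$ is projectively equivalent to $B_{360}$.*

*Proof.* Consider the subgroup of $2.M_{12}$ fixing the first two components pointwise. It has index at most 4 in $2.M_{10}$ and does not contain the central involution. So it maps isomorphically onto a subgroup of index at most 2 in $M_{10}$, and it contains a group $G\simeq\mathfrak A_6$.

This group fixes $M_0$ pointwise. Hence it acts faithfully on $L_0$ and trivially on $L_0^*/L_0$. We extend its action to $H^2(X,\mathbf Z)$ by the identity on $P$. By the Torelli theorem [Hu], $G$ acts on $X$ and preserves $H$. Being simple and non-abelian, it acts faithfully on $\mathbf P^2$, and it preserves $B$. So $B$ is the invariant sextic of the Valentiner group. ∎

**Claim (3.7).** *There is a double plane with $L\simeq L_0$, and all its conics are irreducible.*

*Proof.* The complement of $2A_2$ in $E_8$ is another copy of $2A_2$. In this copy take $x=(x_1,x_2)$ with $x_1^2=6$ and $x_2^2=14$. As $x_2$ is primitive in $A_2^*$, we obtain a primitive embedding $M_0\simeq2A_2\oplus\mathbf Zx\subset E_8$.

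Its complement $P$ contains a root $H$ of the component of $x_1$, orthogonal to $x_1$. Choose a root $r$ of that component with $r\cdot H=1$, and $w\in A_2$ with $w\cdot x_2=-r\cdot x_1$. Then $(r,w)\in P$ has product 1 with $H$. So the complement $T$ of $H$ in $P$ has determinant 360.

By (1.1), $P$ and $L_0(-1)$ glue to the K3 lattice. By the surjectivity of the period map, there is a K3 surface with Néron–Severi lattice $T^\perp$. Comparing determinants gives $T^\perp=\mathbf ZH\oplus L_0(-1)$. Since $L_0$ is rootless, we may assume that $H$ is ample.

All curves have even degree. Hence $|H|$ has no base points [Hu, Chapter 2], and it defines a double plane branched along a smooth sextic. For the same reason there are no lines, so all 8910 conics are irreducible. ∎

**Remark (3.8).**

1. A double plane containing a line has fewer than 8910 conics, even when the reducible ones are counted. This is the behaviour conjectured for all degrees in [De3] and [De4].
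2. The case of Claim (3.4) does occur. The Hessian of the Klein quartic is a smooth sextic with an action of $L_2(7)$, and for its double plane $d=196$ by [OZ, Key Lemma]. So this surface contains exactly 8526 conics.
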